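\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumitem}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\Sym}{Sym}
\def\bk{{\mathbf k}}
\def\bU{{\mathbf U}}
\def\bS{{\mathbf S}}
\def\bA{{\mathbf A}}
\def\bE{{\mathbf E}}
\def\bad{{\mathbf{ad}}}
\def\fg{{\mathfrak g}}
\def\fh{{\mathfrak h}}
\def\fb{{\mathfrak b}}
\def\cO{{\mathcal O}}
\def\cM{{\mathcal M}}
\def\cT{{\mathcal T}}
\def\cI{{\mathcal I}}
\def\PP{{\mathbb P}}
\def\II{{\mathbb I}}
\def\WW{{\mathbb W}}
\def\VV{{\mathbb V}}
\def\reg{{\mathrm{reg}}}

\title{Adjoint discriminants via Saito's criterion}
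\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Benedetti, Faenzi and Marchesi on the free resolution of the module of logarithmic derivations of the adjoint discriminant of a simple Lie algebra $\fg$. We write down the resolution and check its exactness by Saito's criterion on the set of regular elements.

For simply laced $\fg$, this amounts to Kostant's regularity criterion and a count of degrees.

For $\fg$ with two root lengths, the same argument applies once the quotient of a Cartan subalgebra by the long reflections is extended to an equivariant map on $\fg$. All the maps of the resolution are then given by the action of $\fg$ and by the Jacobian matrix of this extension.
\end{abstract}

\maketitle

\section*{Introduction}

Let $F$ be a square-free form in a polynomial ring $\bU$ over an algebraically closed field $\bk$ of characteristic zero. The vector fields tangent to the hypersurface $\VV(F)$ make up the graded module $\Der_\bU(-\log(F))$ of logarithmic derivations. When this module is free, Saito's criterion \cite{Sai} certifies a candidate basis by means of a single determinant. When it is not free, finding a resolution is usually much harder. This paper shows that, for adjoint discriminants, one determinant is still enough.

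Let $G$ be a simple linear algebraic group over $\bk$, with Lie algebra $\fg$, rank $n$ and exponents $e_1\le\cdots\le e_n$. Put $\bU=\bk[\fg]$. The \emph{adjoint discriminant} $\Delta\in\bU$ is the equation of the hypersurface projectively dual to the closed $G$-orbit in $\PP(\fg)$. We regard the elements of $\Der_\bU=\fg\otimes\bU$ as polynomial maps $\fg\to\fg$, and we take gradients with respect to the Killing form. Choose basic invariants $F_1,\ldots,F_n\in\bU^G$ with $\deg(F_i)=e_i+1$. Their gradients $\nu_i=\nabla F_i$ and the Lie bracket define maps
\[
\nu=(\nu_1,\ldots,\nu_n):\bigoplus_{i=1}^n\bU(-e_i)\to\fg\otimes\bU,
\qquad
\bad:\fg\otimes\bU(-1)\to\fg\otimes\bU,\quad \bad(\eta)(x)=[x,\eta(x)].
\]
Set $\bA=\IM(\bad)$. The first result we prove is due to Benedetti, Faenzi and Marchesi \cite[Theorem 2]{BFM}.

\begin{maintheorem}\label{thm:ADE}
If $\fg$ is simply laced, then
\[
\Der_\bU(-\log(\Delta))=\bA\oplus\bigoplus_{i=1}^n\bU\nu_i\simeq\bA\oplus\bigoplus_{i=1}^n\bU(-e_i),
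\]
and the following sequence is exact:
\[
0\to\bigoplus_{i=1}^n\bU(-e_i-1)\xrightarrow{\nu}\fg\otimes\bU(-1)\xrightarrow{\bad}\bA\to0.
\]
\end{maintheorem}

Suppose next that $\fg$ has two root lengths. Write $s$ for the number of long simple roots and $\hat\fg$ for the irreducible representation whose highest weight is the dominant short root. Put $j=n-1,\,1,\,3,\,2$ in types $B_n$, $C_n$, $F_4$, $G_2$ respectively, and
\[
E=\bk^s\oplus\hat\fg,\qquad
\bE=\bigoplus_{i=1}^s\bU(-e_i)\ \oplus\ \hat\fg\otimes\bU(-j),
\]
where $G$ acts trivially on $\bk^s$. Thus $\bE$ is $E\otimes\bU$ with a shifted grading. In \S\ref{sec:covariant} we attach to each $a\in E$ a polynomial $Q_a\in\bU$, linearly and equivariantly in $a$. We get maps $\sigma:\bE\to\fg\otimes\bU$ and $\rho:\bE(-1)\to\bE$, whose values at $x\in\fg$ are
\[
\sigma_x(a)=\nabla Q_a(x),\qquad \rho_x(a)=x\cdot a.
\]
The second result is \cite[Theorem 3]{BFM}, with all the maps made explicit.

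\begin{maintheorem}\label{thm:BCFG}
If $\fg$ is not simply laced, then the following is a $G$-equivariant minimal graded free resolution:
\[
0\to\bE(-1)\xrightarrow{\binom{\sigma}{-\rho}}\fg\otimes\bU(-1)\ \oplus\ \bE\xrightarrow{(\bad,\ \sigma)}\Der_\bU(-\log(\Delta))\to0.
\]
\end{maintheorem}

In \cite{BFM}, these resolutions are obtained by pushing forward a Koszul complex. Their terms are computed type by type from the Bott--Borel--Weil theorem, with branching rules for the orthogonal groups and a computer for $F_4$, $E_6$, $E_7$ and $E_8$. The same authors have since given a uniform proof of Theorem \ref{thm:ADE} in \cite{BFM2}, as an application of a splitting theorem for polar representations. There, the logarithmic derivations of the branch divisor of the quotient by the Weyl group, which form a free module, are lifted to invariant derivations of $\bU$. This splits off the derivations along the fibres of the adjoint quotient, which are then identified with $\bA$. That result concerns the discriminant attached to all the roots, which differs from $\Delta$ when there are two root lengths. For Theorem \ref{thm:BCFG} we know of no earlier proof besides the one in \cite{BFM}.

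Our strategy is to start from the complex. Over the regular elements of $\fg$, the cokernel of its first map is a vector bundle of rank $\dim(\fg)$. This bundle maps to the tangent bundle, with a determinant that must be $\Delta$ for reasons of degree. So Saito's criterion gives exactness over the regular elements, and this suffices because the other elements lie in codimension three. The splitting and the presentation of $\bA$ are obtained in one step. We use neither the freeness of the Weyl arrangement or of the branch divisor, nor any description of the derivations along the fibres, nor the cohomology of homogeneous bundles. The classical results we rely on are listed in \S\ref{sec:background}.

Several of the ideas come from earlier work. The passage from the regular elements to $\fg$ is the one by which Dixmier \cite{Dix} described the vector fields that kill all invariants; see also \cite{Pan08}. Saito matrices made of an infinitesimal action and of gradients appear in \cite{BFM2} for gradings with finite generic stabiliser, where the discriminant is free. Other variants of Saito's criterion are given in \cite{FJV,Chu}. The polynomials $Q_a$ were constructed for a different purpose by De Concini, M\"oseneder Frajria, Papi and Procesi \cite{DMPP}, using a theorem of Broer \cite{Bro}. We include proofs of what we need from these two papers. Our contribution is the explicit complex of Theorem \ref{thm:BCFG} and the direct verification of exactness in all types.

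In \S\ref{sec:criterion} we fix notation and prove the exactness criterion. Theorem \ref{thm:ADE} is deduced in \S\ref{sec:ADE} and Theorem \ref{thm:BCFG} in \S\ref{sec:BCFG}. The remaining main result of \cite{BFM}, a direct image formula, plays no role in our argument. For completeness we give a direct proof of it in \S\ref{sec:pushforward}.

\section{Resolutions of logarithmic derivations via a determinant}\label{sec:criterion}

This section collects the standard facts that we use and adapts Saito's criterion to complexes of length one.

\subsection{Background and notation}\label{sec:background}

Fix a maximal torus $T\subset G$, with Lie algebra $\fh$, Weyl group $W$ and root system $\Phi$. Put $\bS=\bk[\fh]$ and $\ell=\dim(\fg)=n+|\Phi|$. For $\alpha\in\Phi$, let $w_\alpha\in W$ be the associated reflection, and let $x_\alpha$ be the root vector in a Chevalley basis. Let $x_0$ be the sum of the simple root vectors and $\fb^-$ the negative Borel subalgebra. Write $\Phi_L$ for the set of long roots and $W_L$ for the normal subgroup of $W$ generated by their reflections. In the simply laced case, $\Phi_L=\Phi$.

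An element $x\in\fg$ is \emph{regular} if its centraliser $\fg^x$ has dimension $n$. The regular elements form an open set $\fg_\reg$. We use the following classical results.

\begin{enumerate}
\item[(C)] (Chevalley.) Restriction to $\fh$ is an isomorphism $\bU^G=\bk[F_1,\ldots,F_n]\to\bS^W$. We put $f_i=F_i|_\fh$.
\item[(K)] (Kostant \cite{Kos}.) The complement of $\fg_\reg$ has codimension $3$. If $x$ is regular, then $\nu_1(x),\ldots,\nu_n(x)$ is a basis of $\fg^x$, and $x$ is conjugate to an element of $x_0+\fb^-$.
\item[(T)] (Tevelev \cite[Theorem 8.25]{Tev}; see also \cite[\S2]{BM}.) The polynomial $\Delta$ is irreducible and $G$-invariant. Suitably scaled, it restricts on $\fh$ to $\delta=\prod_{\alpha\in\Phi_L}\alpha$. In particular $\deg(\Delta)=|\Phi_L|$.
\end{enumerate}

We also record two remarks on gradients. First, if $P\in\bU$ is $T$-invariant and $t\in\fh$, then $\nabla P(t)$ lies in $\fg^T=\fh$. Hence
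\begin{equation}\label{eq:restrict}
(\nabla P)|_\fh=\nabla(P|_\fh)\qquad\text{for }P\in\bU^T.
\end{equation}
Second, if $f\in\bS$ is $w_\alpha$-invariant and $\alpha(t)=0$, then $\nabla f(t)$ is fixed by $w_\alpha$. So $\alpha$ divides $\alpha(\nabla f)$, and
\begin{equation}\label{eq:tangent}
(\nabla f,\nabla\delta)=\delta\sum_{\alpha\in\Phi_L}\frac{\alpha(\nabla f)}{\alpha}\ \in\ \delta\,\bS\qquad\text{for }f\in\bS^{W_L}.
\end{equation}

\subsection{Saito's criterion for a complex}

In this subsection $\bU$ may be the coordinate ring of any vector space $V$ of dimension $\ell$. For $F\in\bU$, we have by definition $\Der_\bU(-\log(F))=\{\theta\in\Der_\bU\mid\theta(F)\in(F)\}$. Derivations are graded by the degree of their coefficients. The value at $x\in V$ of a polynomial matrix $\varphi$ is denoted by $\varphi_x$.

\begin{proposition}\label{prop:saito}
Let $F\in\bU$ be a square-free form of positive degree, and let
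\[
0\to\bigoplus_{i=1}^{r}\bU(-b_i)\xrightarrow{\varphi}\bigoplus_{i=1}^{r+\ell}\bU(-a_i)\xrightarrow{\psi}\Der_\bU(-\log(F))\to0
\]
be a complex of graded modules. It is exact provided that:
\begin{enumerate}[label=\roman*)]
\item\label{it:inj} $\varphi_x$ is injective for all $x$ in an open set $Y\subset V$ whose complement has codimension at least $3$;
\item\label{it:surj} $\psi_x:\bk^{r+\ell}\to V$ is surjective for some $x\in Y$;
\item\label{it:deg} $\sum a_i-\sum b_i=\deg(F)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The bound on the codimension gives $H^0(Y,\cO_Y)=\bU$ and $H^1(Y,\cO_Y)=0$, because local cohomology vanishes below the depth \cite[Theorem 3.8]{Har}. By \ref{it:inj}, there is an exact sequence
\begin{equation}\label{eq:M}
0\to\cO_Y^{r}\xrightarrow{\varphi}\cO_Y^{r+\ell}\to\cM\to0
\end{equation}
with $\cM$ locally free of rank $\ell$. This sequence trivialises $\det(\cM)$, so the determinant of the map $\cM\to\cT_Y$ induced by $\psi$ is a polynomial $\gamma\in\bU$. It is non-zero by \ref{it:surj}. Up to sign, $\gamma$ is a maximal minor of $\psi$, on a suitable set $I$ of columns, divided by the complementary maximal minor of $\varphi$. It is therefore homogeneous of degree
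\[
\sum_{i\in I}a_i-\Big(\sum_i b_i-\sum_{i\notin I}a_i\Big)=\deg(F).
\]

Now we argue as Saito does. At a smooth point of $\VV(F)$, every logarithmic field takes its value in the tangent hyperplane. As $F$ is square-free, it divides the determinant of any $\ell$ local logarithmic fields. In particular $F$ divides $\gamma$, so $\gamma$ is a non-zero scalar multiple of $F$. Thus a local basis of $\cM$ maps to $\ell$ logarithmic fields whose determinant is a unit times $F$. By Cramer's rule and the same divisibility, every local logarithmic field is a unique combination of these, with regular coefficients.

Hence $\psi$ identifies $\cM$ with the sheaf of logarithmic fields on $Y$. Its module of global sections is $\Der_\bU(-\log(F))$, since $H^0(Y,\cO_Y)=\bU$. We conclude by taking global sections in \eqref{eq:M}.
\end{proof}

\section{Adjoint discriminants of simply laced type}\label{sec:ADE}

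In the simply laced case the criterion applies with no further preparation.

\begin{proof}[Proof of Theorem \ref{thm:ADE}]
The fields in $\bA$ are tangent to the $G$-orbits, so they kill $\Delta$. By \eqref{eq:restrict} and \eqref{eq:tangent}, the invariant $\nu_i(\Delta)=(\nabla F_i,\nabla\Delta)$ restricts on $\fh$ to $\delta$ times a polynomial, which is necessarily $W$-invariant. So $\nu_i$ is logarithmic by (C). Since $[x,\nu_i(x)]=0$, we have a complex
\[
0\to\bigoplus_{i=1}^n\bU(-e_i-1)\xrightarrow{\binom{\nu}{0}}\fg\otimes\bU(-1)\oplus\bigoplus_{i=1}^n\bU(-e_i)\xrightarrow{(\bad,\ \nu)}\Der_\bU(-\log(\Delta))\to0.
\]
Apply Proposition \ref{prop:saito} with $Y=\fg_\reg$. Condition \ref{it:inj} holds by (K). So does \ref{it:surj}, because $\fg=[x,\fg]\oplus\fg^x$ for regular semisimple $x$. Condition \ref{it:deg} reads $\ell-n=|\Phi|$. Hence the complex is exact, which gives both the decomposition and the presentation of $\bA$.
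\end{proof}

\section{Adjoint discriminants with two root lengths}\label{sec:BCFG}

In this section $\fg$ is not simply laced. We construct the polynomials $Q_a$, establish two properties of their gradients, and deduce Theorem \ref{thm:BCFG}.

\subsection{Extending equivariant maps}

Let $V$ be a finite-dimensional $G$-module whose non-zero weights are roots. This applies to $E$ and $E^\vee$, whose non-zero weights are the short roots, each with multiplicity one. For $\alpha\in\Phi$, the weight $2\alpha$ does not occur in $V$. So, under the copy of $\mathfrak{sl}_2$ attached to $\alpha$, the space $V^T$ generates a sum of trivial and adjoint modules. Therefore, for $v\in V^T$:
\begin{equation}\label{eq:sl2}
x_\alpha^2\cdot v=0,\qquad\text{and}\qquad w_\alpha v=v\iff x_\alpha\cdot v=0.
\end{equation}
The next lemma is a special case of \cite[Theorem 1]{Bro}.

\begin{lemma}\label{lem:extend}
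Every $W$-equivariant polynomial map $c:\fh\to V^T$ extends uniquely to a $G$-equivariant polynomial map $C:\fg\to V$. If $c$ is homogeneous, then $C$ is homogeneous of the same degree.
\end{lemma}

\begin{proof}
The dense open set of regular semisimple elements is the quotient of $G/T\times(\fh\cap\fg_\reg)$ by $W$. On this set we can, and must, define $C$ by $C(g\cdot t)=g\cdot c(t)$. It remains to see that $C$ has no poles. Write $C=N/b$ in lowest terms, with $N\in V\otimes\bU$ and $b\in\bU$. As $G$ has no non-trivial characters, $b$ is invariant and $N$ is equivariant.

For $\alpha\in\Phi$ and regular $t\in\fh$, we have $t+x_\alpha=\exp(-x_\alpha/\alpha(t))\cdot t$. So \eqref{eq:sl2} gives
\[
C(t+x_\alpha)=c(t)-\frac{x_\alpha\cdot c(t)}{\alpha(t)}.
\]
This is a polynomial in $t$: if $\alpha(t)=0$, then $c(t)$ is fixed by $w_\alpha$, hence killed by $x_\alpha$. Consequently $N$ vanishes at every zero of $b$ in the set $\Omega=\bigcup_\alpha G\cdot(\fh+x_\alpha)$.

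By the Jordan decomposition, $\Omega$ contains each regular element whose semisimple part is conjugate to a point of $\fh$ lying on at most one root hyperplane. The map $(F_1,\ldots,F_n):\fg_\reg\to\fh/W$ is smooth by (K), and it sends the other regular elements into a closed subset of codimension $2$. So $\fg\setminus\Omega$ has codimension at least $2$. Hence every irreducible factor of $b$ divides $N$, and $b$ is constant.
\end{proof}

\subsection{The quotient by the long reflections}\label{sec:covariant}

The following lemma is contained in \cite[\S2]{DMPP}; see also \cite{Pan12} for the $W$-module $\hat\fg^T$. It produces the integer $j$, and it is the only place where we distinguish between types.

\begin{lemma}\label{lem:long}
There is a $W$-equivariant linear map $E^T\to\bS$, $a\mapsto q_a$, which induces an isomorphism $\Sym(E^T)\simeq\bS^{W_L}$. It sends the $i$-th basis vector of $\bk^s$ to a form of degree $e_i+1$, and $\hat\fg^T$ to forms of degree $j+1$. In particular $\dim(E^T)=n$.
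\end{lemma}

\begin{proof}
In type $C_n$ we have $E=\wedge^2\bk^{2n}$. In terms of a symplectic basis, $E^T$ has the basis $v_i\wedge v_{-i}$, which is permuted by $W$. The group $W_L$ changes the signs of the coordinates $t_1,\ldots,t_n$ of $\fh$. We send $v_i\wedge v_{-i}$ to $t_i^2$.

In types $B_n$, $G_2$, $F_4$, the group $W_L$ has type $D_n$, $A_2$, $D_4$, the quotient $W/W_L$ is $\mathfrak S_2$, $\mathfrak S_2$, $\mathfrak S_3$, and $\hat\fg^T$ has dimension $1$, $1$, $2$. By \eqref{eq:sl2}, the long reflections act trivially on $\hat\fg^T$, each short reflection fixes a subspace of codimension at most one, and $W$ fixes no non-zero vector. So $\hat\fg^T$ is the sign representation of $\mathfrak S_2$, or the irreducible two-dimensional representation of $\mathfrak S_3$. It remains to choose basic invariants of $W_L$ accordingly.
\begin{itemize}
\item In type $B_n$, take the first $n-1$ elementary symmetric functions of the $t_i^2$, and $t_1\cdots t_n$.
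\item In type $G_2$, take the quadratic and the cubic invariant of $A_2$. The cubic is negated by $-1\in W$.
\item In type $F_4$, choose a graded $W$-stable space $Z_2\oplus Z_4\oplus Z_6$ of basic invariants of $D_4$. The summands have dimensions $1,2,1$, and $Z_2=\bk f_1$. Since $\mathfrak S_3$ acts faithfully on $\bS^{W_L}$, this space is not a sum of characters, so $Z_4$ is irreducible. The degree $6$ part $\bk f_1^3\oplus f_1Z_4\oplus Z_6$ of $\bS^{W_L}$ contains the independent $W$-invariants $f_1^3$ and $f_2$, so $W$ acts trivially on $Z_6$.\qedhere
\end{itemize}
\end{proof}

We view the $q_a$ as the components of a $W$-equivariant map $q:\fh\to(E^T)^\vee=(E^\vee)^T$. By Lemma \ref{lem:extend}, it extends to a $G$-equivariant map $Q:\fg\to E^\vee$. For $a\in E$ we define
\[
Q_a=\langle Q,a\rangle\in\bU,\qquad\sigma_x(a)=\nabla Q_a(x).
\]
By the degrees in Lemma \ref{lem:long}, the map $\sigma:\bE\to\fg\otimes\bU$ is graded. It satisfies $\sigma_{g\cdot x}(g\cdot a)=g\cdot\sigma_x(a)$ for $g\in G$. Differentiating at $g=1$ in the direction $x$, and using $[x,x]=0$, we get
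\begin{equation}\label{eq:commute}
\sigma_x(x\cdot a)=[x,\sigma_x(a)],\qquad\text{that is,}\qquad\sigma\circ\rho=\bad\circ\sigma.
\end{equation}

\subsection{The resolution and Theorem \ref{thm:BCFG}}

The next two lemmas are the counterparts for $\sigma$ of the properties of $\nu$ used in \S\ref{sec:ADE}.

\begin{lemma}\label{lem:log}
For every $a\in E$, the field $\nabla Q_a$ lies in $\Der_\bU(-\log(\Delta))$.
\end{lemma}

\begin{proof}
Consider the equivariant map $\fg\to E^\vee$ given by $x\mapsto d_xQ(\nabla\Delta(x))$. The components of $q$ are $W_L$-invariant. So, by \eqref{eq:restrict} and \eqref{eq:tangent}, this map restricts on $\fh$ to $\delta c$ for a polynomial map $c:\fh\to(E^\vee)^T$, which is necessarily $W$-equivariant. By Lemma \ref{lem:extend} it equals $\Delta C$, where $C$ extends $c$. Pairing with $a$ gives $(\nabla Q_a,\nabla\Delta)=\Delta\langle C,a\rangle$.
\end{proof}

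\begin{lemma}\label{lem:regular}
If $x$ is regular, then $\sigma_x$ maps $E^x=\ker(\rho_x)$ isomorphically onto $\fg^x$.
\end{lemma}

\begin{proof}
Since $\dim(\fg^x)=n$, it suffices to show that $\sigma_x(E^x)\supset\fg^x$ and that $\dim(E^x)\le n$.

By Lemma \ref{lem:long}, $f_i=p_i\circ q$ for a unique polynomial $p_i$ on $(E^T)^\vee$, which is therefore $W$-invariant. The map $t\mapsto d_{q(t)}p_i\in E^T$ is $W$-equivariant, so it extends to a $G$-equivariant map $C_i:\fg\to E$. We claim that, for all $y\in\fg$,
\[
y\cdot C_i(y)=0,\qquad\sigma_y(C_i(y))=\nu_i(y).
\]
By equivariance and density, we may assume $y\in\fh$. Then the first identity holds because $C_i(y)\in E^T$. In view of \eqref{eq:restrict}, the second is the chain rule for $f_i=p_i\circ q$. Taking $y=x$ and using (K), we get $\sigma_x(E^x)\supset\fg^x$.

For the bound on the dimension (compare \cite[\S3]{Pan08}), we may assume $x\in x_0+\fb^-$ by (K). Grade $E=\bigoplus_mE_m$ by the height of the weights. No root has height zero, so $E_0=E^T$. The element $x_0$ raises the degree by one, while $\fb^-$ does not raise it. Hence the top component of any vector of $E^x$ lies in $E^{x_0}$, and $\dim(E^x)\le\dim(E^{x_0})$. Finally, $x_0$ belongs to the principal $\mathfrak{sl}_2$-triple, whose semisimple element acts on $E_m$ by $2m$. All these eigenvalues are even, so $\dim(E^{x_0})=\dim(E_0)=n$.
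\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BCFG}]
The fields in $\bA$ kill $\Delta$. So, by Lemma \ref{lem:log} and \eqref{eq:commute}, the sequence in the statement is a $G$-equivariant complex of graded modules. Apply Proposition \ref{prop:saito} with $Y=\fg_\reg$.

By Lemma \ref{lem:regular}, $\ker(\sigma_x)\cap\ker(\rho_x)=0$ for regular $x$, which is \ref{it:inj}. By the same lemma, for regular semisimple $x$ the image of $(\bad_x,\sigma_x)$ contains $[x,\fg]\oplus\fg^x=\fg$, which is \ref{it:surj}. The difference of degrees in \ref{it:deg} is
\[
\ell-\dim(E)=(n+|\Phi|)-(n+|\Phi\setminus\Phi_L|)=|\Phi_L|=\deg(\Delta).
\]
Hence the complex is exact. It is minimal because all the entries of $\sigma$ and $\rho$ vanish at the origin.
\end{proof}

\begin{example}
In type $C_n$, identify $E$ with the endomorphisms of $\bk^{2n}$ that are self-adjoint for the symplectic form. Up to scalars, $Q_a(x)=\operatorname{tr}(ax^2)$ and $\sigma_x(a)=ax+xa$. Here $\Delta$ is the determinant of a symmetric matrix; compare the resolution of its submaximal minors in \cite{Joz}. In type $B_n$, the $Q_a$ with $a\in\hat\fg=\bk^{2n+1}$ span the space of principal Pfaffians of size $2n$ of the skew-symmetric matrix $x$.
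\end{example}

\section{The logarithmic tangent sheaf as a direct image}\label{sec:pushforward}

We end with a direct proof of \cite[Theorem 1]{BFM}, independent of the previous sections. Let $\check\PP$ and $\PP$ be dual projective spaces, with dual coordinates $x_1,\ldots,x_\ell$ and $\xi_1,\ldots,\xi_\ell$. Let $\II=\VV(\sum x_i\xi_i)\subset\PP\times\check\PP$ be the incidence variety, $p:\II\to\check\PP$ the projection, and $h$ the pull-back of the hyperplane class of $\PP$.

Let $D=\VV(F)\subset\check\PP$ be a reduced hypersurface of degree $d$. The sheaf $\cT_{\check\PP}\langle D\rangle$ is the kernel of the map $\cT_{\check\PP}\to\cO_D(d)$ given by $\theta\mapsto\theta(F)|_D$. The conormal variety $\WW\subset\II$ is the reduced closure of the graph of the Gauss map $\xi_i=\partial_iF(x)$ over the smooth locus of $D$. By biduality it is also, component by component, the conormal variety of the dual of $D$.

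\begin{theorem}
There is an isomorphism $\cT_{\check\PP}\langle D\rangle(-1)\simeq p_*(\cI_{\WW/\II}(h))$.
\end{theorem}

\begin{proof}
The direct image on $\check\PP$ of the sequence $0\to\cO(0,-1)\to\cO(1,0)\to\cO_\II(h)\to0$ is the Euler sequence. Thus $p_*\cO_\II(h)\simeq\cT_{\check\PP}(-1)$, and a local field $\theta=\sum\theta_i\partial_i$ corresponds to the section $\sum\theta_i\xi_i$. As $\WW$ is reduced, this section vanishes on $\WW$ if and only if it vanishes on the graph of the Gauss map. This means that $\sum\theta_i\partial_iF$ vanishes on the smooth locus of $D$. As $D$ is reduced, that is equivalent to $\theta(F)|_D=0$.
\end{proof}

\begin{thebibliography}{DMPP14}

\bibitem[BFM23]{BFM} V. Benedetti, D. Faenzi and S. Marchesi, \emph{Logarithmic derivations of adjoint discriminants}, arXiv:2312.13656.

\bibitem[BFM26]{BFM2} V. Benedetti, D. Faenzi and S. Marchesi, \emph{Derivations tangent to polar discriminants}, arXiv:2611.12413.

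\bibitem[BM24]{BM} V. Benedetti and L. Manivel, \emph{Discriminants of theta-representations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{25} (2024), 2125--2148.

\bibitem[Bro95]{Bro} A. Broer, \emph{The sum of generalized exponents and Chevalley's restriction theorem for modules of covariants}, Indag. Math. (N.S.) \textbf{6} (1995), 385--396.

\bibitem[Chu26]{Chu} J. Chu, \emph{Generalizing Saito's criterion for nonfree arrangements}, arXiv:2603.21101.

\bibitem[DMPP14]{DMPP} C. De Concini, P. M\"oseneder Frajria, P. Papi and C. Procesi, \emph{On special covariants in the exterior algebra of a simple Lie algebra}, arXiv:1404.4222.

\bibitem[Dix79]{Dix} J. Dixmier, \emph{Champs de vecteurs adjoints sur les groupes et alg\`ebres de Lie semi-simples}, J. Reine Angew. Math. \textbf{309} (1979), 183--190.

\bibitem[FJV24]{FJV} D. Faenzi, M. Jardim and J. Vall\`es, \emph{Saito criterion and its avatars}, arXiv:2402.08305.

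\bibitem[Har67]{Har} R. Hartshorne, \emph{Local cohomology}, Lecture Notes in Math. \textbf{41}, Springer, 1967.

\bibitem[J\'oz78]{Joz} T. J\'ozefiak, \emph{Ideals generated by minors of a symmetric matrix}, Comment. Math. Helv. \textbf{53} (1978), 595--607.

\bibitem[Kos63]{Kos} B. Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. \textbf{85} (1963), 327--404.

\bibitem[Pan08]{Pan08} D. I. Panyushev, \emph{Adjoint vector fields and differential operators on representation spaces}, arXiv:0808.2120.

\bibitem[Pan12]{Pan12} D. I. Panyushev, \emph{Invariant theory of little adjoint modules}, arXiv:1205.5200.

\bibitem[Sai80]{Sai} K. Saito, \emph{Theory of logarithmic differential forms and logarithmic vector fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{27} (1980), 265--291.

\bibitem[Tev05]{Tev} E. A. Tevelev, \emph{Projective duality and homogeneous spaces}, Encyclopaedia Math. Sci. \textbf{133}, Springer, 2005.

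\end{thebibliography}

\end{document}
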